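\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

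\title{Boundaries of log symplectic varieties and\\ Calabi--Yau pairs of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A log symplectic form is a holomorphic symplectic form with simple poles on a hypersurface. We show that in dimension at least four this hypersurface can be prescribed in advance. Suppose that a projective scheme is locally the polar divisor of a log symplectic form, with compatible local models, log canonical singularities and positive normal bundle. Then it is the polar divisor on a unique projective variety in which it supports an ample divisor, and this variety has at worst isolated symplectic singularities. In particular, log symplectic Fano manifolds are determined by their boundaries. Our main application is a construction of elliptic log symplectic fourfolds from pairs of rational surfaces in Calabi--Yau threefolds, together with a converse. Feigin and Odesskii's structure $q_{5,1}$ corresponds to the singularity $\CC^3/\ZZ_5$.
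\end{abstract}

\tableofcontents

\section{Introduction}

Poisson structures have been classified on projective surfaces~\cite{BM} and on Fano threefolds of Picard rank one~\cite{LPT}. In higher dimensions, most attention has gone to log symplectic structures. These are the Poisson structures that are symplectic away from a reduced anticanonical divisor $D$, called the degeneracy divisor. The known classification results begin with a restricted class of ambient manifolds and a restriction on the singularities of $D$. Lima and Pereira~\cite{LP} treated simple normal crossings on Fano manifolds of Picard rank one. Pym introduced purely elliptic structures, for which $D$ has simple elliptic singularities along a submanifold, and proved the following.

\begin{theorem}[\cite{Pym}]
The purely elliptic log symplectic structures on $\PP^4$ are the Feigin--Odesskii structures $q_{5,1}$.
\end{theorem}

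His proof first identifies $D$ as the secant variety of an elliptic curve, and then recovers the form from its residue. He asks which singular hypersurfaces can be degeneracy divisors. This question has a local part, concerning germs, and a global part: if a compact space is everywhere locally a degeneracy divisor, does it lie in a compact log symplectic variety, and in how many ways?

In this paper we settle the global part when the singularities are log canonical and the normal bundle is positive. By a \emph{boundary} we mean a connected projective scheme $D$ with a line bundle $N$, together with local presentations of $(D,N)$ as a degeneracy divisor and its normal bundle. Any two presentations must be locally formally isomorphic, but no isomorphisms are chosen and no cocycle condition is imposed. The precise definitions are in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:filling}
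Let $D$ be a positive log canonical boundary of dimension $2n-1$, where $n\ge2$. Then $D$ is the boundary of a normal projective log symplectic variety $X$ that is smooth along $D$ and on which $D$ supports an ample divisor. The variety $X$ is unique up to a unique isomorphism. It has finitely many singular points, and they are symplectic singularities.
\end{theorem}

For Fano manifolds, uniqueness needs no assumption on the singularities of $D$.

\begin{corollary}\label{cor:fano}
Let $X$ and $X'$ be log symplectic Fano manifolds of dimension at least four. Every isomorphism between their boundaries extends to a unique Poisson isomorphism $X\cong X'$.
\end{corollary}

The proofs occupy Sections~\ref{sec:local} and~\ref{sec:filling}. The main point is that the local automorphisms fixing a boundary are generated by Hamiltonians that vanish on $D$. The obstructions to gluing therefore lie in the cohomology of negative line bundles, where vanishing theorems apply. For normal crossings, Proposition~\ref{prop:snc} reduces the input to a logarithmic two-form on the normal bundle of each component.

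Theorem~\ref{thm:filling} lets us construct log symplectic varieties without knowing the ambient space. In Sections~\ref{sec:families} and~\ref{sec:fourfolds} we do this in dimension four. Let $S_1,S_2$ be smooth projective rational surfaces, with Picard lattices $\Lambda_i$ and anticanonical classes $c_i$. We say that classes $e_i\in\Lambda_i$ make them a \defn{Calabi--Yau pair} if
\begin{equation}\label{eq:cy}
e_1^2=-c_2\cdot e_2,\qquad e_2^2=-c_1\cdot e_1 .
\end{equation}
These are the relations satisfied by the curve in which two surfaces meet inside a Calabi--Yau threefold. The pair is \defn{positive} if there are integers $b_1,b_2>0$ for which the classes
\[
h_1=b_1c_1-b_2e_1,\qquad h_2=b_2c_2-b_1e_2
\]
are ample and the quadratic form $Q=b_1(t_1c_1-t_2e_1)^2+b_2(t_2c_2-t_1e_2)^2$ in $t_1,t_2$ is positive definite.

Fix an elliptic curve $E$ with a nonzero one-form $dt$. The group of \defn{periods} of the pair is
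\[
P=\{(m_1,m_2)\in(\Lambda_1\oplus\Lambda_2)\otimes E \;:\; e_1\cdot m_1=e_2\cdot m_2\},
\]
and we write $P^0$ for its identity component. A period is \defn{regular} if $\delta\cdot m_i\neq0$ whenever $\delta\in\Lambda_i$ satisfies $\delta^2=-2$ and $\delta\cdot c_i=\delta\cdot e_i=0$. On the Poisson side we consider \emph{split elliptic fourfolds}, whose boundaries consist of two families of rational surfaces over $E$ meeting along $E\times E$ (Definition~\ref{def:split}).

\begin{theorem}\label{thm:pairs}
Every positive Calabi--Yau pair, with any regular period in $P^0$, is realized by a split elliptic fourfold. Conversely, the invariants of a split elliptic fourfold are a positive Calabi--Yau pair and a regular period in $P$, and they determine the fourfold up to isomorphism.
\end{theorem}

If $(e_1,e_2)$ is a primitive vector, then $P=P^0$ and the theorem is an exact classification. This is the case when the surfaces meet in a smooth rational curve. As we explain in Example~\ref{ex:cy}, the theorem attaches a family of log symplectic fourfolds to any crepant resolution of a Gorenstein threefold singularity in which two smooth rational surfaces, meeting transversally, support a relatively anti-ample exceptional divisor.

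We do not determine when $X$ is smooth; Example~\ref{ex:join} shows that singularities do occur. Nor do we classify the four-dimensional boundaries that are not split, or treat configurations of more than two surfaces.

The closest earlier rigidity result is the local Torelli theorem of Matviichuk, Pym and Schedler~\cite{MPS}, which describes the deformations of a given normal crossings log symplectic manifold. Harder~\cite{Harder} showed that blowing up the singular curve of a purely elliptic fourfold of type $\widetilde E_6$ gives two boundary components meeting in an abelian surface. Our method follows Grauert's treatment of formal neighbourhoods~\cite{Grauert}, and the algebraization is in the spirit of Rossi~\cite{Rossi} and Grothendieck~\cite{SGA2}.

The positivity of a pair is a strict form of the shrinkability condition of Jefferson, Katz, Kim and Vafa~\cite{JKKV}, and $Q$ is the metric on the Coulomb branch of the associated five-dimensional field theory~\cite{IMS}. Such a theory is expected to have a hyperk\"ahler Coulomb branch when compactified on a torus~\cite{HV}; see also~\cite{CW} for related spaces of doubly periodic monopoles. This expectation suggested Theorem~\ref{thm:pairs}, but we neither use nor prove an identification with those spaces.

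\section{Basic definitions and examples}\label{sec:defs}

\subsection{Log symplectic manifolds}

A \defn{log symplectic manifold} is a complex manifold $M$ of dimension $2n$ with a holomorphic Poisson bivector $\sigma$ such that $\sigma^n$ cuts out a nonempty reduced hypersurface $D$. We put $\omega=\sigma^{-1}$ and $\sI=\sO_M(-D)$. The formal completion of $M$ along $D$ is $\widehat M=(D,\varprojlim\sO_M/\sI^k)$.

Let $f$ be a local equation for $D$. Following Saito~\cite{Saito}, $\Omega^1(\log D)$ is the sheaf of meromorphic forms $\beta$ for which $f\beta$ and $df\wedge\beta$ are holomorphic. Its dual $\sT(-\log D)$ consists of the vector fields that preserve $\sI$; these also preserve the ideal of each component of $D$. Contraction with $\sigma$ is an isomorphism
\begin{equation}\label{eq:anchor}
\sigma^\sharp:\Omega^1(\log D)\longrightarrow\sT(-\log D),
\end{equation}
whatever the singularities of $D$~\cite[Section 2.2]{Pym}.

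\subsection{Boundaries and fillings}

Let $D$ be a connected reduced projective scheme over $\CC$ and let $N$ be a line bundle on $D$. A \defn{chart} over an analytic open set $U\subset D$ is a log symplectic manifold $M$, together with an identification of $U$ with its degeneracy divisor and of $N|_U$ with $\sO_M(U)|_U$. An \defn{isomorphism of charts} is a Poisson isomorphism $\widehat M\cong\widehat M'$ inducing the identity on $U$ and on $N|_U$.

\begin{definition}
A \defn{boundary} is a pair $(D,N)$ together with a covering by charts, any two of which are isomorphic near each point where both are defined. It is \defn{log canonical} if the pairs $(M,U)$ are log canonical. An isomorphism of boundaries is an isomorphism of pairs $(D,N)$ under which the charts become locally isomorphic.
\end{definition}

Let $D_1,\dots,D_l$ be the irreducible components of $D$. We shall see in Lemma~\ref{lem:aut} that automorphisms of a chart act trivially on $\sO_M(D_i)|_U$. These bundles therefore glue to line bundles $N_i$ on $D$. The boundary is \defn{positive} if $\bigotimes N_i^{a_i}$ is ample for some integers $a_i>0$. We then write $H=\sum a_iD_i$.

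\begin{definition}
A \defn{filling} of a positive boundary is a normal projective variety $X$ with a log symplectic structure on its smooth locus, whose degeneracy divisor is identified with $D$ as a boundary, such that $H$ is ample on $X$.
\end{definition}

By the Nakai criterion, the last condition says that $X\setminus D$ contains no complete curve, so it does not depend on the choice of $H$.

\begin{example}
All cubic surfaces that contain a given smooth plane cubic, and whose forms have a given residue on it, fill the same boundary. So Theorem~\ref{thm:filling} fails for $n=1$.\qed
\end{example}

\begin{example}\label{ex:join}
Let $w$ be one of the weight vectors $(1,1,1)$, $(1,1,2)$, $(1,2,3)$, and let $d$ be the sum of its entries. Choose polynomials $f(x)$ and $g(y)$ of weighted degree $d$ on two copies of $\CC^3$, each with an isolated critical point. The sum of their Jacobian Poisson structures is $\CC^\times$-invariant and has $f$ and $g$ as Casimirs. It descends to the Fano fourfold
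\[
X=\{f(x)=g(y)\}\subset\PP(w,w).
\]
The complement of the anticanonical divisor $D=\{f=g=0\}$ is the quotient of the symplectic manifold $\{f=1\}\times\{g=1\}$ by $\mu_d$. Hence $X$ is log symplectic with degeneracy divisor $D$.

The variety $X$ is smooth along $D$. The divisor $D$ is singular along the two elliptic curves $x=0$ and $y=0$, with transverse singularities of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$ respectively. For $d=4$ and $d=6$ the action of $\mu_d$ is not free, so the unique filling of $D$ is singular.\qed
\end{example}

\begin{remark}
For $d=3$, the variety $X$ is a smooth cubic fourfold. In the chart $x_0\ne0$ its modular vector field is a multiple of $\{\log x_0,-\}$, which does not vanish on the curve $y=0$. By symmetry, $X$ is purely elliptic. This corrects the assertion about cubic fourfolds in the arXiv version of~\cite[Theorem 1.3]{Pym}. The argument given there uses the vanishing of $H^1$ of the ideal sheaf of the singular curve, which fails when that curve is disconnected. The result for $\PP^4$ is not affected.\qed
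\end{remark}

\section{Local structure of boundaries}\label{sec:local}

\subsection{Automorphisms of a chart}

Let $M$ be a log symplectic manifold with degeneracy divisor $D$, and let $\sG$ be the sheaf on $D$ of its automorphisms as a chart. In this subsection all sheaves are completed along $D$.

\begin{lemma}\label{lem:aut}
The map $\varphi\mapsto\exp\{\varphi,-\}$ is a bijection $\sI\to\sG$, and $\sG$ acts trivially on $\sO(F)|_D$ for each divisor $F$ supported on $D$. If $F\ge D$, the image $\sG_F$ of $\sO(-F)$ is a normal subgroup. If moreover $F\le F'\le F+D$, then
\[
\sG_F/\sG_{F'}\cong\sO(-F)/\sO(-F'),
\]
and this group is central in $\sG/\sG_{F'}$.
\end{lemma}

\begin{proof}
Let $g$ be a local equation for $F$. For a function $a$, the Hamiltonian vector field of $ag$ is $g\,\sigma^\sharp(da+a\,d\log g)$, which lies in $\sO(-F)\cdot\sT(-\log D)$. Hence
\[
\{\sO(-F),\sO(-F'')\}\subset\sO(-F-F'')
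\]
for all divisors $F,F''$ supported on $D$. In particular $\sI$ is a pronilpotent Lie algebra, and it acts trivially on $\sO(F)|_D$. Its action on $\sO$ is faithful, because $\sigma^\sharp$ is injective and $\sI$ contains no nonzero constant. By the Baker--Campbell--Hausdorff formula, it only remains to prove that $\sI\to\sG$ is surjective.

Let $\gamma$ be a local section of $\sG$. As $\gamma$ is the identity on $D$ and on its normal bundle, $\gamma^*-1$ maps $\sI^k$ into $\sI^{k+1}$ for all $k\ge0$. So $\xi=\log\gamma^*$ is a formal Poisson vector field with $\xi(\sO)\subset\sI$ and $\xi(\sI)\subset\sI^2$. This means that $\xi\in f\cdot\sT(-\log D)$. By~\eqref{eq:anchor} we have $\xi=\sigma^\sharp\theta$, where $\theta=f\beta$ and $\beta\in\Omega^1(\log D)$.

The form $\theta$ has no poles, and it is closed because $\xi$ preserves $\sigma$. The completion of the holomorphic de Rham complex along any analytic subset is a resolution of the constant sheaf~\cite[Chapter IV]{Hartshorne}. Thus $\theta=d\varphi$ locally. Now $df\wedge\theta=f\,df\wedge\beta$ vanishes on $D$, so $\theta$ pulls back to zero on the smooth locus of $D$. Therefore $\varphi|_D$ is locally constant, and there is a unique choice of $\varphi$ in $\sI$.
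\end{proof}

\subsection{Normal crossings and the Moser trick}

Let $D=\bigcup D_i$ be a connected projective variety with simple normal crossings, of dimension $2n-1$. Suppose that we are given line bundles $N_i$ on $D$ with sections $s_i$. We assume that near each point, $D$ embeds in $\CC^{2n}$ as $\{\prod_{i\in I}z_i=0\}$, in such a way that $D_i=\{z_i=0\}$ and $(N_i,s_i)\cong(\sO,z_i)$ for $i\in I$, while the other $s_i$ do not vanish. We denote the remaining coordinates by $y$.

Two such presentations are related by $z_i'=u_iz_i$ for units $u_i$ on $D$. Extending the functions $u_i$ and $y'$ to $\CC^{2n}$ gives a local biholomorphism. It is well defined up to substitutions $z_i\mapsto z_i(1+\sI)$ and $y\mapsto y+\sI$. These act trivially on $\Omega^\bullet(\log D)|_D$, since $d\sI\subset\sI\,\Omega^1(\log D)$. We therefore obtain a complex $\Omega^\bullet_{\log}$ of vector bundles on $D$.

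The restriction of $\Omega^\bullet_{\log}$ to $D_i$ consists of the $\CC^\times$-invariant forms on the total space of $N_i|_{D_i}$ that have logarithmic poles along the zero section and over the divisors $D_i\cap D_j$. Likewise, its restriction to $D_i\cap D_j$ consists of the torus-invariant logarithmic forms on the total space of $N_i\oplus N_j$. A section over $D$ is a collection of sections over the $D_i$ that agree on the double intersections.

\begin{proposition}\label{prop:snc}
A closed nondegenerate section $\omega_0$ of $\Omega^2_{\log}$ lifts locally to a log symplectic form on $\CC^{2n}$, and any two lifts give locally isomorphic charts. Hence $\omega_0$ makes $(D,\bigotimes N_i)$ a log canonical boundary.
\end{proposition}

\begin{proof}
Write logarithmic forms in the basis $d\log z_i$, $dy$. Let $\pi_i$ be the operator that sets $z_i=0$ in the coefficients. The projector $1-\prod_{i\in I}(1-\pi_i)$ commutes with $d$, and its kernel is $\sI\,\Omega^\bullet(\log D)$. Applying it to any lift of $\omega_0$ gives a closed lift, which is nondegenerate near $D$.

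We compare two closed lifts $\omega$ and $\omega+\gamma$ by Moser's argument, as in~\cite[Section 3.2]{Pym}. We have $\gamma\in\sI\,\Omega^2(\log D)$. Choose $i\in I$ and let $r_\lambda$ multiply $z_i$ by $\lambda$. Then $\gamma=d\beta$, where
\[
\beta=\int_0^1\iota_{z_i\partial_{z_i}}r_\lambda^*\gamma\;\frac{d\lambda}{\lambda}\ \in\ \sI\,\Omega^1(\log D).
\]
For $0\le s\le1$, the equation $\iota_{\xi_s}(\omega+s\gamma)=-\beta$ defines a vector field $\xi_s\in\sI\cdot\sT(-\log D)$. Its flow exists near $D$, is the identity on $D$ and on its normal bundle, and pulls $\omega+\gamma$ back to $\omega$.
\end{proof}

\section{The filling theorem}\label{sec:filling}

Throughout this section, $D$ is a positive log canonical boundary of dimension $2n-1\ge3$.

\subsection{A filtration with no cohomology}

We use Fujino's vanishing theorem~\cite{Fujino}: if $(Y,\Delta)$ is a projective semi-log-canonical pair and $L$ is a line bundle such that $L-K_Y-\Delta$ is ample, then $H^p(Y,L)=0$ for $p>0$. For simple normal crossings boundaries we only need the case in which $Y$ is smooth.

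\begin{lemma}\label{lem:filtration}
There are divisors $D=F_0<F_1<\cdots$ supported on $D$, with $F_{k+1}=F_k+D_{i(k)}$ and with all coefficients tending to infinity, such that the line bundles $\sL_k=\sO(-F_k)|_{D_{i(k)}}$ satisfy
\[
H^0(\sL_k)=H^1(\sL_k)=H^2(\sL_k)=0 .
\]
\end{lemma}

\begin{proof}
Given $F_k=\sum f_jD_j$, let $\tau_k=\min_jf_j/a_j$ and let $i(k)$ be an index at which the minimum is attained. The positive numbers $\tau_k$ are nondecreasing and tend to infinity. Each $f_j$ either equals $1$, or was last raised at a step $k'<k$ at which $f_j-1=\tau_{k'}a_j$. In both cases $0\le f_j-\tau_ka_j\le1$. Putting $Y=D_{i(k)}$, we obtain
\[
F_k=\tau_kH+\Delta,\qquad 0\le\Delta\le D-Y .
\]
The pair $(Y,\Delta|_Y)$ is semi-log-canonical, by adjunction in the charts~\cite[Chapter 4]{Kollar}. Hence $H^p(Y,K_Y\otimes\sL_k^{-1})=0$ for $p>0$. As $Y$ is locally a hypersurface, Serre duality applies and gives $H^p(\sL_k)=0$ for $p\le2n-2$.
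\end{proof}

\subsection{The formal neighbourhood}

\begin{proposition}\label{prop:formal}
There is a formal Poisson manifold $\fX$ with underlying space $D$ and normal bundle $N$ that is locally isomorphic to the given charts. It is unique up to a unique isomorphism inducing the identity on $(D,N)$.
\end{proposition}

\begin{proof}
For each chart put $\sG_k=\sG_{F_k}$. By Lemma~\ref{lem:aut} we have $\sG=\sG_0=\varprojlim\sG/\sG_k$, and $\sG_k/\sG_{k+1}$ is central in $\sG/\sG_{k+1}$. The identification of this quotient with $\sL_k$ is preserved by all isomorphisms of charts.

Let $\mathcal P$ be a $\sG$-torsor over an open set $U$. The obstruction to lifting a section of $\mathcal P/\sG_k$ to $\mathcal P/\sG_{k+1}$ lies in $H^1(U,\sL_k)$, and two lifts differ by an element of $H^0(U,\sL_k)$. Apply this with $U=D$ to the sheaf of isomorphisms between two candidates for $\fX$. Lemma~\ref{lem:filtration} shows that it has exactly one global section, which proves uniqueness. The same argument shows that over a Stein open set every torsor has a section, and every section of $\sL_k$ lifts to $\sG_k$.

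For existence, cover $D$ by finitely many Stein open sets $U_a$ carrying charts. Their intersections are Stein, so we can choose isomorphisms of charts $g_{ab}=g_{ba}^{-1}$ over $U_a\cap U_b$. Suppose that all the products $g_{ab}g_{bc}g_{ca}$ lie in $\sG_k$, as they do for $k=0$. By centrality, their classes form a \v Cech two-cocycle with values in $\sL_k$. It is a coboundary by Lemma~\ref{lem:filtration}. We may therefore multiply the $g_{ab}$ by sections of $\sG_k$ so that the products lie in $\sG_{k+1}$. These corrections converge to a cocycle, which glues the completed charts to $\fX$.
\end{proof}

\subsection{Algebraization}

\begin{proposition}\label{prop:alg}
The formal manifold $\fX$ is the completion along $D$ of a normal projective variety $X$ on which $H$ is an ample Cartier divisor.
\end{proposition}

\begin{proof}
Let $R=\bigoplus_{r\ge0}R_r$, where $R_r=H^0(\fX,\sO(rH))$, and let $s\in R_1$ be the canonical section. If a section vanishes to infinite order along one component of $D$, then it does so along every component meeting that one. Since $D$ is connected, the section is then zero. So the order along $D_1$ is a valuation, and $R$ is a domain.

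By Lemma~\ref{lem:filtration}, we have $R_r=H^0(\mathcal Q_r)$ for the coherent sheaf $\mathcal Q_r=\sO(rH)/\sO(-D)$. In particular $R_0$ is finite dimensional, so $R_0=\CC$. Let $Z\subset\fX$ be the compact complex space defined by $s$. The bundle $\sO_Z(H)$ is ample because its restriction to $Z_{\mathrm{red}}=D$ is ample. Consider the sequences
\[
0\longrightarrow\mathcal Q_{r-1}\longrightarrow\mathcal Q_r\longrightarrow\sO_Z(rH)\longrightarrow0 .
\]
For large $r$, Serre vanishing shows that $H^1(\mathcal Q_{r-1})\to H^1(\mathcal Q_r)$ is surjective. These spaces are finite dimensional, so the maps are eventually bijective. Hence the inclusion
\[
R/sR\subset\bigoplus_{r\ge0}H^0(Z,\sO_Z(rH))
\]
is an equality in large degrees. It follows that $R/sR$ and $R$ are finitely generated, and that $\Proj(R/sR)=Z$.

Put $X'=\Proj R$. At each point of $Z$ there are nonvanishing elements of $R$ in two consecutive degrees, and $s$ does not vanish away from $Z$. So $\sO_{X'}(1)$ is invertible and $Z$ is an ample Cartier divisor on $X'$. The morphism $\fX\to X'$ defined by $R$ is the identity on $Z$, and the ideal of $Z$ in $X'$ pulls back to $\sO(-H)$. It therefore induces isomorphisms on the successive quotients of the powers of these ideals, which are line bundles on $Z$. Thus $\fX$ is the completion of $X'$. In particular $X'$ is smooth along $D$, and we take $X$ to be its normalization.
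\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Let $X$ be as in Proposition~\ref{prop:alg}. Its singular locus is closed and misses the ample divisor $H$, so it is finite.

For a reflexive sheaf $\mathcal F$ on $X$, the Enriques--Severi--Zariski lemma gives $H^p(X,\mathcal F(-rH))=0$ for $p\le1$ and $r\gg0$~\cite[Expos\'e XII]{SGA2}. Together with GAGA, this gives
\begin{equation}\label{eq:lef}
H^0(X,\mathcal F)=H^0(\fX,\widehat{\mathcal F}).
\end{equation}
Taking $\mathcal F=(\Omega_X^2)^\vee$, we extend the bivector on $\fX$ to a bivector $\sigma$ on the smooth locus of $X$. It is Poisson, since $[\sigma,\sigma]$ vanishes on $\fX$. Every prime divisor on $X$ meets $D$, and the zero divisor of $\sigma^n$ on $\fX$ is $D$. So the zero divisor of $\sigma^n$ on $X$ is also $D$, and $X$ is a filling.

By Flenner's theorem~\cite{Flenner}, a $p$-form on the smooth locus of a normal variety extends to any resolution if the singular locus has codimension greater than $p+1$. Here $p=2$ and the codimension is $2n\ge4$. The singularities of $X$ are therefore symplectic in the sense of~\cite{Beauville}.

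Finally, \eqref{eq:lef} holds for any filling, so every filling is $\Proj R$ for the ring $R$ attached to its completion. Uniqueness now follows from Proposition~\ref{prop:formal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Kodaira vanishing on $X$ gives $H^p(D,N^{-k})=0$ for $k\ge1$ and $p\le2n-2$. We may thus replace Lemma~\ref{lem:filtration} by the filtration $F_k=(k+1)D$. That lemma was the only place where we used log canonicity.
\end{proof}

\section{Families of rational surfaces}\label{sec:families}

We now prepare the threefolds that will be the components of a boundary. Fix the elliptic curve $E$, and a smooth projective rational surface $S$ with Picard lattice $\Lambda$ and anticanonical class $c$.

\subsection{Periods}

A \defn{marked family} over $B$ is a smooth proper family $T\to B$ of rational surfaces with two pieces of extra data. The first is a divisor $A\subset T$, identified with $E\times B$, that cuts an anticanonical curve $C\cong E$ on each fibre. The second is a locally constant isometry between the Picard lattices of the fibres and $\Lambda$, taking $C$ to $c$. We write $u$ for the coordinate on $C$.

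As $\Lambda$ is unimodular, there is a unique \defn{period map} $x:B\to\Lambda\otimes E$ such that each class $M\in\Lambda$ restricts on $C$ to
\[
\sO_E\bigl((M\cdot c-1)[0]+[-M\cdot x]\bigr).
\]
This is the analogue for smooth $C$ of Looijenga's period map~\cite{Looijenga}.

For a lattice $L$ and a linear form $\ell:L\to\ZZ$, let $\Theta(\ell^2)$ be the pullback of $\sO_E([0])$ along $\ell:L\otimes E\to E$. By the theorem of the cube, $\Theta$ extends additively to all integer combinations of squares of linear forms. It commutes with pullback, and $\Theta(q)$ is ample exactly when $q$ is positive definite.

\begin{lemma}\label{lem:standard}
There is a projective marked family over $\Lambda\otimes E$, whose period map is the identity, with the following properties.
\begin{enumerate}
\item Each $M\in\Lambda$ is the fibre class of a line bundle $\sM(M)$ whose restriction to $A$ is $\Theta\bigl((M\cdot c)u^2+2u\,M\cdot x\bigr)$.
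\item The normal bundle of $A$ is $\Theta\bigl((uc+x)^2\bigr)$.
\item The involution $(u,x)\mapsto(-u,-x)$ of $A$ extends to the family and preserves the marking.
\item Some class $f$ with $f\cdot c>0$ is nef on $S$ and on every fibre.
\end{enumerate}
\end{lemma}

We call this the \defn{standard family}.

\begin{proof}
First let $S=\PP^2$, with line class $\ell$, and write $x=y\ell$. Let $\pi:A\to E$ be the projection to $y$, and let $\Gamma=\{u=-y\}$. Put
\[
\sM=\Theta(3u^2+2uy)=\sO_A(2\{u=0\}+\Gamma)\otimes\Theta(-y^2).
\]
This bundle embeds $A$ as a family of cubics in $T=\Proj\operatorname{Sym}\pi_*\sM$. The direct image of $\sO_A(2\{u=0\}+\Gamma)$ is an extension of $\Theta(2y^2)$ by $\sO^{\oplus2}$, as one sees by restricting to $\Gamma$. So $\det\pi_*\sM=\Theta(-y^2)$. By adjunction, the normal bundle of $A$ is
\[
\sM^3\otimes(\det\pi_*\sM)^{-1}=\Theta\bigl((3u+y)^2\bigr).
\]

Next we pass from $(\Lambda,c)$ to $\Lambda'=\Lambda\oplus\ZZ\varepsilon$, where $\varepsilon^2=-1$ and $c'=c-\varepsilon$. Write $x'=x+y\varepsilon$, pull the family back, and blow up the section $u=y$ of $A$. The exceptional divisor restricts to $\Theta((u-y)^2)$ on the proper transform of $A$, which gives (1) after a twist from the base. The new normal bundle corresponds to
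\[
(uc+x)^2-(u-y)^2=(uc'+x')^2,
\]
which gives (2). In this way we obtain families for the lattices of all blowups of $\PP^2$. The class $f=\ell-\varepsilon_1$ is nef on their fibres.

If $S$ is neither $\PP^2$ nor an even Hirzebruch surface, it is obtained from an odd Hirzebruch surface by blowing up. Its lattice is then isometric to one of the above, by a map that preserves $c$ and sends the ruling to $f$. For an even Hirzebruch surface, $\Lambda$ is the orthogonal complement of $\varepsilon=\ell-\varepsilon_1-\varepsilon_2$ in the lattice of the plane blown up twice. This class is a $(-1)$-curve on every fibre. We restrict the family to $\Lambda\otimes E$ and contract these curves, reversing the computation above. This proves (4) in all cases, with $f=\ell$ for $\PP^2$. Every step commutes with the involution, which gives (3).
\end{proof}

\subsection{Two-forms on line bundles}

Let $p:T\to E$ be a projective marked family, with base coordinate $t$. The bundle $K_T(A)$ is trivial on the fibres and on $A$, so it is trivial. Since the fibres are rational, $H^0(\Omega^2_T)=0$. The Leray spectral sequence shows that each class in $\Lambda$ extends to $H^2(T,\ZZ)$, and hence to a line bundle.

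Let $\nu$ be a line bundle on $T$ with fibre class $-e$. We consider $\CC^\times$-invariant two-forms on the total space of $\nu$ with logarithmic poles along the zero section and over $A$. Such a form is \defn{normalized} if its residues along these two divisors are $dt$ and $du$ respectively. The next lemma is a form of the link between line bundles and deformations of Poisson surfaces studied by Hitchin~\cite{Hitchin}.

\begin{lemma}\label{lem:form}
A normalized form exists if and only if $x(t)=x(0)-te$. It is then unique, closed and nondegenerate.
\end{lemma}

\begin{proof}
Let $\sE$ be the sheaf on $T$ of invariant logarithmic two-forms whose residues are $g\,dt$ and $g|_A\,du$ for some function $g$. Locally, $g\,(d\log z\wedge dt+d\log w\wedge du)$ is such a form, where $z$ is a fibre coordinate on $\nu$, $w$ is an equation for $A$, and $u$ is extended arbitrarily. So there is an exact sequence
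\begin{equation}\label{eq:ext}
0\longrightarrow\Omega_T^2\longrightarrow\sE\longrightarrow\sO_T\longrightarrow0 .
\end{equation}
A normalized form is a splitting of this sequence, and is unique if it exists. The connecting map of a residue sequence is the Gysin map. Up to a nonzero constant, the class of~\eqref{eq:ext} is therefore
\[
\zeta=c_1(\nu)\wedge dt+i_*(du)\in H^{2,1}(T),
\]
where $i:A\to T$ is the inclusion.

By the Leray--Hirsch theorem, the dual space $H^{1,2}(T)$ is spanned by the classes $c_1(\sM)\wedge d\bar t$ for line bundles $\sM$. Let $M$ be the fibre class of $\sM$, and let $\lambda\in\CC$ be the derivative of the map $M\cdot x:E\to E$. Put $v=\int_Edt\wedge d\bar t$. The coefficient of $dt\wedge d\bar u$ in $c_1(\sM|_A)$ is $\lambda/v$. Indeed, this holds for graphs of endomorphisms and for fibres, which generate the N\'eron--Severi group of $A$. Hence
\[
\int_T\zeta\wedge c_1(\sM)\wedge d\bar t
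=-v\,M\cdot e+\frac\lambda v\int_Adu\wedge d\bar t\wedge dt\wedge d\bar u
=-v\,(M\cdot e+\lambda).
\]
So $\zeta=0$ exactly when $x$ has derivative $-e$.

An invariant logarithmic form extends to a logarithmic form on the projective manifold $\PP(\nu\oplus\sO)$, so it is closed by Deligne's theorem~\cite{Deligne}. The square of a normalized form is a section of the trivial bundle $K_T(A)$. Its residue on $A$ is $\pm2\,du\wedge dt$, so it vanishes nowhere.
\end{proof}

\subsection{Positivity}

Fix $e\in\Lambda$ and integers $b,b'>0$. Suppose that $h=bc-b'e$ is ample on $S$ and that $h\cdot c>0$. Let $m\in\Lambda\otimes E$ be regular: $\delta\cdot m\neq0$ whenever $\delta^2=-2$ and $\delta\cdot c=\delta\cdot e=0$.

\begin{proposition}\label{prop:model}
Up to isomorphism, there is a unique projective marked family over $E$ with period map $m-te$ for which $h$ is ample on every fibre. It is obtained from the pullback of the standard family by flopping finitely many curves disjoint from $A$.
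\end{proposition}

\begin{proof}
Let $\Gamma\ne C$ be an irreducible curve in a fibre of any marked family with this period map. By adjunction and Riemann--Roch,
\[
\chi(\sO(\Gamma))=p_a(\Gamma)+\Gamma\cdot C .
\]
So either $\chi(\sO(\Gamma))\ge1$, or $\Gamma$ is a $(-2)$-curve disjoint from $C$. In the second case its class $\delta$ satisfies $\delta\cdot(m-te)=0$. Regularity then gives $\delta\cdot e\neq0$, and so $h\cdot\delta\neq0$. Each such $\delta$ occurs for only finitely many $t$. Thus a very general fibre has no $(-2)$-curves, and neither does the geometric generic fibre.

\emph{Existence.} Start with the pullback of the standard family. Let $\Gamma\neq C$ be a curve in a very general fibre, with class $\gamma$. By Riemann--Roch on $S$, either $\gamma$ or $-c-\gamma$ is effective on $S$. The second class has negative degree against the nef class $f$ of Lemma~\ref{lem:standard}. So $\gamma$ is effective on $S$, and $h\cdot\gamma>0$. By the Nakai criterion, $h$ is ample on this fibre, and hence on all but finitely many fibres.

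In a remaining fibre, consider a curve $\Gamma$ with $\chi(\sO(\Gamma))\ge1$. We have $h^2(\sO(\Gamma))=h^0(\sO(-C-\Gamma))=0$. By semicontinuity its class is effective on the nearby fibres, so $h\cdot\Gamma>0$. Therefore $h$ can fail to be ample only because of a $(-2)$-curve $\delta$ with $h\cdot\delta<0$.

Such a curve does not deform to the nearby fibres, so it can be flopped. The result is a smooth family with the same fibres, in which the marking of the special fibre has been changed by the reflection in $\delta$. This is the elementary modification of~\cite[Section 7]{BR}, which is local around the curve. It changes neither a neighbourhood of $A$ nor the period map, so the discussion above applies again. On the special fibre, $h$ is replaced by $h+(h\cdot\delta)\delta$. Its degree against a fixed ample class strictly decreases, but stays positive because a multiple of $h$ is effective. The process therefore stops. At that point $h$ is ample on every fibre, and so the family is projective.

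\emph{Uniqueness.} Let $T$ and $T'$ be two such families. On the geometric generic fibre of either, a class $\gamma$ with $\chi(\gamma)\ge1$ and $h\cdot\gamma>0$ is effective, because $h\cdot(-c-\gamma)<0$. These classes and $c$ generate the monoid of effective classes, which is thus the same for $T$ and $T'$. So the two fibres have the same nef classes and the same classes of $(-1)$-curves.

Since there are no $(-2)$-curves, each fibre is either $\PP^1\times\PP^1$ or a blowup of $\PP^2$ at distinct points of $C$. In the second case it is recovered from the restrictions to $C$ of the line class and of the exceptional classes. In the first case it is recovered from the restrictions of the two rulings. All these classes are defined over $\CC(E)$, and their restrictions are given by the period map. We obtain a birational map $T\dashrightarrow T'$ that is an isomorphism of marked families over a dense open subset of $E$.

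This map identifies the generators of $K_T(A)$ and $K_{T'}(A)$ with residue $du\wedge dt$. Hence each fibre $T'_t$ defines a divisorial valuation of log discrepancy zero for the normal crossings pair $(T,A+T_t)$. Apart from $A$ and $T_t$, every such divisor is birationally ruled over the elliptic curve $A\cap T_t$. As $T'_t$ is rational, it must be $T_t$. So the map is an isomorphism in codimension one. It preserves the relatively ample class $h$, and is therefore an isomorphism.
\end{proof}

The next lemma allows us to ignore curves that lie neither in a fibre nor in $A$.

\begin{lemma}\label{lem:ample}
Let $p:T\to E$ be a projective marked family. A line bundle $H$ on $T$ that is ample on $A$ and on every fibre is ample.
\end{lemma}

\begin{proof}
Every rational curve in $T$ lies in a fibre. The cone theorem~\cite[Theorem 3.7]{KM} therefore has the following consequence: if $(T,\Delta)$ is klt, $B$ is ample and $K_T+\Delta+B$ is nef on the fibres, then it is nef.

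Let $F$ be a fibre, let $s\ge0$ be minimal such that $G=H+sF$ is nef, and choose $\eta>0$ such that $G-\eta A$ is ample on the fibres. We have $G-\eta A\equiv\eta(K_T+G/\eta)$. Approximating $G$ by ample classes, we see that $G-\eta A$ is nef. Hence $G^3\ge\eta\,G^2\cdot A>0$.

Now that $G$ is nef and big, we may write $G/\eta\equiv\Delta+B$ with $(T,\Delta)$ klt and $B$ ample. For small $\epsilon>0$ the class $B-\epsilon F$ is still ample, so $G-\eta A-\eta\epsilon F$ is nef. It follows that $G-\eta\epsilon F$ is nonnegative on every curve not contained in $A$. For small $\epsilon$ it is also ample on $A$, so it is nef. By minimality $s=0$. Then $H$ lies strictly between the nef class $H-\eta\epsilon F$ and an ample class $H+kF$, so it is ample.
\end{proof}

\section{Calabi--Yau pairs and elliptic fourfolds}\label{sec:fourfolds}

\begin{definition}\label{def:split}
A \defn{split elliptic fourfold} over $(E,dt)$ is a four-dimensional filling whose boundary consists of two smooth components $D_1,D_2$ meeting transversally in a surface $A$, together with smooth morphisms $p_i:D_i\to E$, such that:
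\begin{enumerate}
\item the fibres of $p_i$ are rational surfaces, with trivial monodromy on $H^2$;
\item the map $(t_1,t_2)=(p_2,p_1):A\to E\times E$ is an isomorphism;
\item the residue of $\omega$ along $D_i$ is $p_i^*dt$.
\end{enumerate}
\end{definition}

Thus $D_1$ is a marked family with $(u,t)=(t_1,t_2)$, and $D_2$ is one with $(u,t)=(t_2,t_1)$. Let $S_i=p_i^{-1}(0)$, let $-e_i$ be the class of $\sO(D_i)|_{S_i}$, and let $m_i$ be the value at $0$ of the period map of $D_i$. The \defn{invariants} of the fourfold are the data $(\Lambda_i,c_i,e_i,m_i)$ for $i=1,2$, taken up to isometries of the lattices. We now prove Theorem~\ref{thm:pairs}.

\subsection{Construction of the fourfold}

Fix a positive Calabi--Yau pair. Using~\eqref{eq:cy}, we find that the matrix of $Q$ is
\begin{equation}\label{eq:Q}
\begin{pmatrix}h_1\cdot c_1&-h_1\cdot e_1\\-h_2\cdot e_2&h_2\cdot c_2\end{pmatrix}.
\end{equation}
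In particular $h_i\cdot c_i>0$.

\paragraph{Step 1: the normal bundles.} For now let $m$ be any point of $P^0$. Let $T_1$ and $T_2$ be the pullbacks of the standard families along $t_2\mapsto m_1-t_2e_1$ and $t_1\mapsto m_2-t_1e_2$. By Lemma~\ref{lem:standard}, the normal bundle of $A=E\times E$ in $T_i$ is $L_i=\Theta(q_i)$, where
\[
q_1=(t_1c_1-t_2e_1+m_1)^2,\qquad q_2=(t_2c_2-t_1e_2+m_2)^2 .
\]
Here the $m_i$ are treated as further variables and then fixed. On $T_1$, the bundle $\sM(-e_1)$ restricts to $\Theta(q')$ on $A$, where $q'=-(e_1\cdot c_1)t_1^2-2t_1\,e_1\cdot(m_1-t_2e_1)$. We compute
\begin{equation}\label{eq:match}
\begin{split}
q_2-q'={}&(e_2^2+c_1\cdot e_1)\,t_1^2-2(e_1^2+c_2\cdot e_2)\,t_1t_2\\
&+2t_1(e_1\cdot m_1-e_2\cdot m_2)+(t_2c_2+m_2)^2 .
\end{split}
\end{equation}
The first three terms vanish, and the last comes from the base of $T_1$. So the line bundle
\[
\nu_1=\sM(-e_1)\otimes\Theta\bigl((t_2c_2+m_2)^2\bigr)
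\]
on $T_1$ has fibre class $-e_1$ and restricts to $L_2$ on $A$. In the same way we obtain $\nu_2$ on $T_2$, with fibre class $-e_2$ and $\nu_2|_A\cong L_1$. These two properties determine $\nu_i$ up to isomorphism. The whole construction works in families over $P^0$.

\paragraph{Step 2: the two-forms.} Lemma~\ref{lem:form} gives a normalized form $\omega_i$ on the total space of $\nu_i$. Along $A$, both forms induce torus-invariant logarithmic forms on the total space of $L_1\oplus L_2$. The induced forms have the same residues, so
\[
\omega_1|_A-\omega_2|_A=\kappa(m)\,dt_1\wedge dt_2
\]
for a constant $\kappa(m)$. The isomorphisms $\nu_i|_A\cong L_{3-i}$ are unique up to scalars, and these preserve invariant forms, so $\kappa(m)$ does not depend on them.

We claim that $\kappa=0$. For every $m$, the bundle $\sE$ of~\eqref{eq:ext} has a one-dimensional space of sections. By Grauert's base change theorem, the forms $\omega_i$ depend holomorphically on $m$. So $\kappa$ is a holomorphic function on the abelian variety $P^0$, and is constant. At $m=0$, the involution $-1$ of $A$ extends to $T_i$ by Lemma~\ref{lem:standard}, and it lifts to $\nu_i$ by the uniqueness of that bundle. It changes the signs of the residues, so it takes $\omega_i$ to $-\omega_i$. But it preserves $dt_1\wedge dt_2$. Hence $\kappa(0)=-\kappa(0)$, which proves the claim.

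\paragraph{Step 3: the boundary.} Now let $m$ be regular. Let $D_i$ be obtained from $T_i$ by the flops of Proposition~\ref{prop:model}. These are isomorphisms in codimension one and near $A$. The bundles $\nu_i$ and the closed nondegenerate forms $\omega_i$ therefore carry over to $D_i$.

Glue $D_1$ and $D_2$ along $A$ to form a normal crossings space $D$. Let $N_1$ be the line bundle obtained by gluing $\nu_1$ to $\sO_{D_2}(A)$. Let $s_1$ be its section that is zero on $D_1$ and is the canonical section on $D_2$. Define $(N_2,s_2)$ symmetrically. Locally along $A$, the sections $s_1,s_2$ and extensions of the coordinates $t_1,t_2$ embed $D$ in $\CC^4$ as $\{z_1z_2=0\}$.

The bundle $N_1^{b_2}\otimes N_2^{b_1}$ has class $h_i$ on the fibres of $D_i$. On $A$ it is numerically equivalent to $\Theta(Q)$. By Lemma~\ref{lem:ample} it is ample on each $D_i$, and hence on $D$. By Step 2, the forms $\omega_i$ give a closed nondegenerate section of $\Omega^2_{\log}$. Proposition~\ref{prop:snc} now makes $D$ a positive log canonical boundary. Its filling, which exists by Theorem~\ref{thm:filling}, is a split elliptic fourfold with the required invariants.

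\subsection{The converse}

Let $X$ be a split elliptic fourfold, and choose $b_1,b_2>0$ such that $b_2D_1+b_1D_2$ is ample. Then $h_i$ is ample on every fibre of $p_i$. The form $\omega$ induces a normalized form on the normal bundle $\nu_i=\sO(D_i)|_{D_i}$. By Lemma~\ref{lem:form}, the period map of $D_i$ is $m_i-te_i$.

We check that $m_i$ is regular. Suppose that $\delta^2=-2$ and that $\delta$ is orthogonal to $c_i$, $e_i$ and $m_i$. Since $h_i\cdot\delta=0$, neither $\delta$ nor $-\delta$ is effective on $S_i$. So $\delta-c_i$ has $h^0=h^2=0$, and Riemann--Roch gives $h^1=0$. The bundle $\delta|_C$ is trivial, and its nonzero section now lifts to $S_i$, a contradiction.

It follows that $D_i$ is the family of Proposition~\ref{prop:model}. In particular, the normal bundle of $A$ in $D_i$ is $\Theta(q_i)$. The bundle $\nu_1$ differs from $\sM(-e_1)$ by a pullback from the base, and its restriction to $A$ is the normal bundle of $A$ in $D_2$. Hence $\Theta(q_2-q')$ is trivial on every curve $E\times\{t_2\}$. By~\eqref{eq:match}, this gives the relations~\eqref{eq:cy} and shows that $m\in P$. The form $Q$ is positive definite because $b_2D_1+b_1D_2$ is ample on $A$. So the invariants are a positive Calabi--Yau pair and a regular period.

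Finally, the invariants determine the families $D_i$ by Proposition~\ref{prop:model}, and hence the bundles $\nu_i$. The gluing isomorphisms along $A$ are unique up to scalars, which can be absorbed by rescaling the $\nu_i$. The forms on the $\nu_i$ are determined by Lemma~\ref{lem:form}. So the invariants determine the boundary by Proposition~\ref{prop:snc}, and they determine $X$ by Theorem~\ref{thm:filling}. This completes the proof of Theorem~\ref{thm:pairs}.\qed

\begin{remark}\label{rem:moduli}
The regular periods form a dense Zariski open subset of $P^0$. Indeed, the classes $\delta$ in the definition are orthogonal to $h_i$, so there are finitely many of them, and $\delta\cdot m_i$ is nonconstant on the subgroup $\delta\otimes E\subset P^0$.

Moving the origin of $A$ to $(t_1,t_2)$ adds $(t_1c_1-t_2e_1,\,t_2c_2-t_1e_2)$ to the period. This action has finite stabilizers because $Q$ is definite. So if $\rho_i$ is the rank of $\Lambda_i$ and $(e_1,e_2)\ne0$, then for fixed $(E,dt)$ there remain $\rho_1+\rho_2-3$ parameters.\qed
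\end{remark}

\subsection{Examples}

\begin{example}[Calabi--Yau threefolds]\label{ex:cy}
Let $Y$ be a smooth threefold with trivial canonical bundle, containing smooth projective rational surfaces $S_1,S_2$ that meet transversally. Suppose that $-b_1S_1-b_2S_2$ is ample on both surfaces for some $b_1,b_2>0$. Let $e_i\in\Lambda_i$ be the class of $S_1\cap S_2$. Computing $S_1^2S_2$ and $S_1S_2^2$ on each surface gives~\eqref{eq:cy}, and $-b_1S_1-b_2S_2$ restricts to $h_i$.

The matrix~\eqref{eq:Q} has nonpositive off-diagonal entries, and it takes $(b_1,b_2)$ to $(h_1^2,h_2^2)$. Both vectors have positive entries, so the matrix is positive definite. Hence the pair is positive, and Theorem~\ref{thm:pairs} produces log symplectic fourfolds for every elliptic curve. The threefold need not be toric, and the curve $S_1\cap S_2$ may have any genus. When the surfaces are disjoint, we obtain products of del Pezzo surfaces.\qed
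\end{example}

\begin{example}[Feigin--Odesskii structures]\label{ex:fo}
Equip $\PP^4$ with the structure $q_{5,1}$ of~\cite{FO}, and let $X$ be its blowup along the elliptic quintic $E$. Then $X$ is log symplectic with normal crossings boundary~\cite{Harder}. One component $D_1$ is the proper transform of the secant variety. It is a $\PP^1$-bundle over $\operatorname{Sym}^2E$, and the addition map makes it a family of cubic scrolls over $E$. The other component $D_2$ is the exceptional divisor, a $\PP^2$-bundle over $E$.

The surface $A$ consists of the ordered pairs $(p,q)$ of points of $E$, and $(t_1,t_2)=(p,p+q)$. The residues are holomorphic, so they are multiples of $dt$. A line in the fibre of $D_2$ over $p$ meets $A$ in three points $(p,q_k)$ with $2p+\sum q_k$ constant, so $\sum(p+q_k)-p$ is constant. The computation in Lemma~\ref{lem:form} then shows that the two multiples agree. Thus $X$ is split.

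The class $e_2$ is a line. On a scroll $\FF_1$, the hyperplane class is $2\ell-\varepsilon$ and $c_1=3\ell-\varepsilon$. The secant variety is a quintic with multiplicity three along $E$, so
\[
e_1=3(3\ell-\varepsilon)-5(2\ell-\varepsilon)=2\varepsilon-\ell .
\]
Under the isometry $\Pic\FF_1\cong\Pic\FF_3$, this is the class of the negative section. The pair is therefore $\FF_3\cup\PP^2$, the exceptional divisor of the crepant resolution of the quotient singularity $\frac15(1,1,3)$.\qed
\end{example}

Theorem~\ref{thm:pairs} reduces classification questions about split fourfolds to arithmetic. We end with the case in which Remark~\ref{rem:moduli} leaves no parameters.

\begin{corollary}
For each $(E,dt)$, there are exactly two split elliptic fourfolds with $\rho_1+\rho_2=3$ and $(e_1,e_2)\neq0$, up to the order of the components and the choice of origin. They are the Feigin--Odesskii fourfold of Example~\ref{ex:fo}, and the fourfold attached to $\FF_6\cup\PP^2$, where the negative section is glued to a conic.
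\end{corollary}

\begin{proof}
We may assume that $S_2=\PP^2$ and $e_2=k\ell$. Then $e_1^2=-3k$, $c_1\cdot e_1=-k^2$ and $c_1^2=8$. If $k=0$, the Hodge index theorem gives $e_1=0$, so $k\ne0$. As $\Lambda_1$ is unimodular of rank two, $(c_1\cdot e_1)^2-c_1^2e_1^2=k^4+24k$ is a square. For $|k|\ge13$ this number lies strictly between $(k^2-1)^2$ and $(k^2+1)^2$, and it differs from $k^4$. Inspection of the other values leaves $k=1,2,-3$.

Solving for $e_1$ in the lattices of $\FF_0$ and $\FF_1$, we find one solution in each case, up to isometry. For $k=1$ and $k=2$ it is the negative section of $\FF_3$ and $\FF_6$ respectively. Both pairs are positive, with $b_1=b_2=1$. For $k=-3$ we get $e_1=-3\ell$ on $\FF_1$, and then $Q=9(b_1+b_2)(t_1+t_2)^2-b_1t_1^2$ is indefinite. In the first two cases $P$ is connected of dimension two, so by Remark~\ref{rem:moduli} any two periods differ by a change of origin.
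\end{proof}

\end{document}
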